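# A short proof of the Kuijper–Pinto parametrization of shortest shift registers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijper and Pinto gave an iterative algorithm whose output parametrizes all shortest feedback shift registers of a finite sequence over $\mathbb Z_{p^r}$, and also those of the reversed sequence. We give a short, self-contained proof of their theorem, for their algorithm unchanged. We encode the leading monomial of a vector and the order of its leading coefficient in a single integer. The algorithm is then controlled by one lemma about linear functionals. The proof uses no Gröbner basis theory, $p$-generator sequences, determinants or counting.

## 1. Introduction

### Previous results

Over a field, Massey [M] described all shortest feedback shift registers of a finite sequence, and Fitzpatrick [F] treated the problem with Gröbner bases. Over $\mathbb Z_{p^r}$, Reeds and Sloane [RS] showed how to compute one shortest register. Norton [N] posed the problem of describing all of them.

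Byrne and Fitzpatrick [BF] gave an iterative algorithm for a Gröbner basis of the solution module over a Galois ring. A concise version of their argument appears in [PRWZ]. Kuijper and Schindelar [KS] derived a parametrization from a given minimal Gröbner basis.

Kuijper and Pinto [KP1, Algorithm 4.8 and Theorem 4.12] gave an iteration from which the parametrizations for a sequence and its reverse can both be read off. This is the theorem proved here. Their journal version [KP2] treats finite chain rings.

The simplest proof of the full theorem that I know is the one in [KP1]. (I have had access only to the abstract of [KP2].) It has four stages.

1. It imports a minimal Gröbner $p$-basis of the solution module. This rests on Gröbner theory over rings, the theory of $p$-generator sequences [VSR, KPP], and the structure theorem of [KS].
2. It uses determinants and a degree-sum invariant to match the computed rows with that basis.
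3. It transfers the $p$-generator property to the computed rows by a further induction, and then proves that their leading monomials are predictable.
4. It controls constant terms by another induction, with a case analysis.

The argument of [BF, PRWZ] does not replace this proof. It concerns a different update rule and establishes the Gröbner property. It does not give the digit parametrization or identify the row containing a shortest feedback polynomial.

### What is new

The contribution is the proof. Stages 1 and 2 disappear, and stage 3 becomes ordinary division (Lemma 1). One further statement, Lemma 2, shows that the pivot is chosen correctly, that the updated rows again form a basis, and that the constant terms behave as required. No outside result is used. The proof also shows that the algorithm's tie-breaking rule is never invoked.

The ingredients have precedents. Digit coefficients come from [VSR, KPP], and invariants (b) and (c) of Proposition 3 come from [KP1]. Lemma 2 sharpens the observation in [F, BF] that a row's degree must rise when smaller rows cannot cancel its discrepancy. Our height is analogous to the order functions of [HLP]. Orderings that involve the valuation of a coefficient occur in the theory of standard bases over chain rings [G].

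## 2. The theorem

### The ring

The reader may take $R=\mathbb Z_{p^r}$ with the set of *digits* $A=\{0,\dots,p-1\}$. The proof works for any commutative local ring $R$ with maximal ideal $pR$ and $p^r=0\ne p^{r-1}$. Here $A$ is any set of representatives of $R/pR$ containing $0$ and $1$. This includes all finite commutative chain rings and, with $r=1$ and $p=0$, all fields.

Write $b\sim c$ if $b$ is a unit multiple of $c$. Each $c\neq0$ satisfies $c\sim p^e$ for a unique $e\in\{0,\dots,r-1\}$, and its *order* is $\operatorname{ord}c=r-e$. Thus, for $c\ne0$:

- an element that does not divide $c$ lies in $pcR$;
- if $b\in pcR$, then $c+b\sim c$.

### Recurrences

Fix $S_1,\dots,S_N\in R$ and put $S=\sum_{n=1}^N S_nx^n$. We write $[x^n]$ for the coefficient of $x^n$. A polynomial $c_0+\dots+c_Dx^D$ is

- a *feedback polynomial of length $D$* if $c_0$ is a unit and $\sum_i c_iS_{n-i}=0$ for $D<n\le N$;
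- a *characteristic polynomial of degree $D$* if $c_D$ is a unit and $\sum_i c_iS_{n+i}=0$ for $1\le n\le N-D$.

Reversing the coefficients exchanges the two notions. So the least possible $D$ is the same for both, and is called the *complexity* of the sequence. A characteristic polynomial is *minimal* if it has this degree, and *bidirectional* if $c_0$ is also a unit.

### Vectors

List the coefficients of a nonzero vector $f=(\gamma,\lambda)\in R[x]^2$ in the order
$$[x^0]\gamma,\ [x^0]\lambda,\ [x^1]\gamma,\ [x^1]\lambda,\ \dots$$
and number the places from $0$. The last nonzero entry is the *leading coefficient*. Let $m(f)$ be its place and $\operatorname{ord}f$ its order. The *degree* of $f$ is $\lfloor m(f)/2\rfloor$. The *leading position* is $1$ if $m(f)$ is even and $2$ if it is odd. Comparing values of $m$ is the same as comparing leading monomials in the "top" order of [KP1]. We put $\deg 0=-\infty$.

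The $k$-th *discrepancy* of a vector is
$$\Delta_k(\gamma,\lambda)=[x^k](\gamma+\lambda S).$$

### The algorithm

This is Algorithm 4.8 of [KP1], with its update matrix written out row by row. Start with the $2r$ rows
$$v_j=(p^{j-1}x,\,0),\qquad v_{r+j}=(0,\,p^{j-1})\qquad(1\le j\le r).$$
For $k=1,\dots,N$, step $k$ is as follows. Rows with $\Delta_k(v_i)=0$ are unchanged. The others fall into the *classes*
$$P_j=\{i:\Delta_k(v_i)\sim p^{j-1}\}\qquad(1\le j\le r).$$
In each class $P_j$, choose units $\theta_i$ with $\Delta_k(v_i)=\theta_ip^{j-1}$. Let $s$ be the largest index in $P_j$ for which $m(v_s)$ is minimal, and call $v_s$ the *pivot* of the class. The new rows are
$$
\begin{aligned}
v_j'&=\theta_s^{-1}x\,v_s,\\
v_s'&=\theta_jv_s-\theta_sv_j&&\text{if }s\ne j,\\
v_i'&=\theta_sv_i-\theta_iv_s&&\text{for }i\in P_j\setminus\{j,s\}.
\end{aligned}\tag{1}
$$
We shall see that always $j\in P_j$, so the step is well defined.

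### Statement

Let $v_i=(\gamma_i,\lambda_i)$ be the output rows and put $d_i=\deg v_i$. For $1\le l\le 2r$ define
$$
F_l=\Big\{\sum_{i=1}^{2r}a_i\lambda_i\ :\ a_i\in A[x],\ \ \deg a_i\le d_l-d_i,\ \ a_l\ne0\Big\}.
$$
Thus $a_l$ is a nonzero digit, and $\lambda_l\in F_l$.

**Theorem (Kuijper–Pinto).**

1. *The sequence $S_1,\dots,S_N$ has complexity $d_{r+1}$. Its shortest feedback polynomials are exactly the members of $F_{r+1}$.*
2. *Exactly one row $v_{j^*}$ has leading position $2$ and order $r$. The reversed sequence $S_N,\dots,S_1$ has complexity $d_{j^*}$. Its minimal characteristic polynomials are exactly the members of $F_{j^*}$.*
3. *A member of $F_{j^*}$ is bidirectional if and only if $a_{r+1}(0)\ne0$. In particular, if $j^*=r+1$, then all members, including $\lambda_{j^*}$, are bidirectional.*

*Moreover, both parametrizations are one-to-one.*

## 3. Heights

Define the *height* of a vector by
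$$h(f)=r\,m(f)+\operatorname{ord}f,\qquad h(0)=0.$$
Since $1\le\operatorname{ord}f\le r$, height compares the places of the leading coefficients first and their orders second. It has the following properties.

- **(H1)** $h(xf)=h(f)+2r$ for $f\neq0$. Also, $\deg f\le D$ if and only if $h(f)\le2r(D+1)$.
- **(H2)** $h(bf)\le h(f)$ for $b\in R$. If $u$ is a unit and $h(g)<h(f)$, then $h(uf+g)=h(f)$.
- **(H3)** If $h(f)=h(g)>0$, then $h(f-ag)<h(f)$ for some nonzero digit $a$.

(H1) and the first part of (H2) are immediate. For the rest, let $c$ be the leading coefficient of $f$. In (H2), the entry of $g$ in place $m(f)$ lies in $pcR$, so the entry of $uf+g$ there is a unit multiple of $c$. In (H3), $c$ is a unit $u$ times the leading coefficient of $g$. Taking $a\equiv u\pmod p$ leaves an entry in $pcR$.

Let $M$ be an $R[x]$-submodule of $R[x]^2$. Call nonzero rows $v_1,\dots,v_{2r}\in M$ a *height basis* of $M$ if

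> for each nonzero $f\in M$ there is exactly one pair $(t,i)$, with $t\ge0$, such that $h(x^tv_i)=h(f)$.

We call the vectors $x^tv_i$ the *shifts*. They lie in $M$, so their heights are distinct.

**Lemma 1 (division).** *Let $v_1,\dots,v_{2r}$ be a height basis of $M$. The vectors of degree at most $D$ in $M$ are exactly the sums $\sum a_iv_i$ with $a_i\in A[x]$ and $\deg a_i\le D-\deg v_i$. The $a_i$ are determined by the vector.*

*Proof.* Such sums lie in $M$ and have degree at most $D$. Conversely, given a nonzero $f\in M$ of degree at most $D$, lower its height by subtracting a digit multiple of the shift of the same height, using (H3). Repeat until $0$ is reached. Each shift is used at most once, and those used have degree at most $D$ by (H1).

Distinct digits differ by a unit. So the difference of two distinct expansions is a nonempty sum of unit multiples of distinct shifts. This is nonzero by (H2). ∎

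**Lemma 2 (pivot lemma).** *Let $v_1,\dots,v_{2r}$ be a height basis of $M$, and let $\varphi:M\to R$ be $R$-linear with $\varphi(xM)=0$. Let $v$ be a row with $c=\varphi(v)\ne0$ that has least height among the rows with $\varphi(v_i)\sim c$. Then for every $f\in M$:*

(i) *if $h(f)<h(v)$, then $\varphi(f)\in pcR$;*

(ii) *if $h(f)=h(v)$, then $\varphi(f)\sim c$.*

*Proof.* Choose $w\in M$ of least height with $\varphi(w)=c$. If $f\in M$ and $h(f)<h(w)$, then by (H2) no scalar multiple of $f$ is mapped to $c$. Hence $\varphi(f)$ does not divide $c$, and so $\varphi(f)\in pcR$.

By (H3), write $w=ax^tv_i+g$, where $a$ is a unit and $h(g)<h(w)=h(x^tv_i)$. Then
$$a\,\varphi(x^tv_i)=c-\varphi(g)\sim c.$$
Since $\varphi(xM)=0$, this forces $t=0$ and $\varphi(v_i)\sim c$. Therefore $h(v)\le h(v_i)=h(w)$, and (i) follows from the first paragraph.

For (ii), write $f=av+g$ with $a$ a unit and $h(g)<h(v)$, and apply (i) to $g$. ∎

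## 4. Proof of the theorem

Put
$$M_k=\{(\gamma,\lambda):\gamma+\lambda S\equiv0 \bmod x^{k+1}\},\qquad \varepsilon(\gamma,\lambda)=\lambda(0).$$
For $k\ge1$, the module $M_k$ is the kernel of $\Delta_k$ on $M_{k-1}$. Both $\Delta_k$ and $\varepsilon$ vanish on $xM_{k-1}$, so Lemma 2 applies to both.

**Proposition 3.** *After step $k$, for $0\le k\le N$:*

(a) *the rows form a height basis of $M_k$;*

(b) *$\Delta_{k+1}(v_j)=p^{j-1}$ and $\varepsilon(v_j)=0$ for $1\le j\le r$;*

(c) *$\varepsilon(v_{r+j})\sim p^{j-1}$ for $1\le j\le r$.*

*Proof.* The initial rows lie in $M_0$, and their heights are $r+1,\dots,3r$ in some order. So their shifts take each height greater than $r$ exactly once. A nonzero vector of $M_0$ has $\gamma(0)=0$, hence height greater than $r$. This gives (a) for $k=0$, and (b) and (c) are clear.

Assume the proposition after step $k-1$. By (b), $j\in P_j$ for each $j$, so step $k$ is well defined. By (1), the new rows lie in $M_k$. They satisfy (b) because $\Delta_{k+1}(xf)=\Delta_k(f)$ and $\varepsilon(xf)=0$.

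*The pivot is the row of least height in its class.* Let $v$ be the row of least height in class $P_j$. It minimizes $m$ in the class. Suppose another row $w$ of the class had $m(w)=m(v)$. Then $e=\operatorname{ord}w-\operatorname{ord}v\ge1$ and $h(p^ew)=h(v)$. But $\Delta_k(p^ew)\in p^jR$, contrary to Lemma 2(ii). So $v$ is the only minimizer of $m$, and it is the pivot.

*Proof of (a).* By (H1) and (H2), the rows in (1) therefore have heights $h(v_s)+2r$, $h(v_j)$ and $h(v_i)$ respectively. So the new shifts have the same heights as the old shifts, each occurring once, except that the heights of the pivots are lost. A nonzero $f\in M_k$ lies in $M_{k-1}$, so it has the height of an old shift. Since $\Delta_k(f)=0$, Lemma 2(ii) shows that this is not the height of a pivot. This proves (a).

*Proof of (c).* If a row with index $i>r$ changes, then (1) gives $v_i'=uv_i+bv_l$, where $u$ is a unit and either $l\le r$ or $h(v_l)<h(v_i)$. In the first case $\varepsilon(v_l)=0$. In the second, apply Lemma 2(i) with $\varphi=\varepsilon$ and $v=v_i$. This is allowed because, by (b) and (c), no other old row has $\varepsilon$-value a unit multiple of $\varepsilon(v_i)$. In both cases $\varepsilon(v_l)\in p\,\varepsilon(v_i)R$, so $\varepsilon(v_i')\sim\varepsilon(v_i)$. ∎

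**Proof of the theorem.** For $D\ge0$ let
$$W_D=\{\lambda\in R[x]:\ \deg\lambda\le D,\ \ [x^n](\lambda S)=0\text{ for }D<n\le N\}.$$
The feedback polynomials of length $D$ are the $\lambda\in W_D$ for which $\lambda(0)$ is a unit. The characteristic polynomials of degree $D$ of the reversed sequence are the $\lambda\in W_D$ for which $[x^D]\lambda$ is a unit; to see this, replace $n$ by $N+1-n$ in their defining equations.

The set $W_D$ consists of the second components of the vectors of degree at most $D$ in $M_N$. Indeed, such components clearly lie in $W_D$, and for $\lambda\in W_D$ we may take $\gamma=-(\lambda S\bmod x^{D+1})$. So Proposition 3(a) and Lemma 1 give
$$W_D=\Big\{\sum a_i\lambda_i:\ a_i\in A[x],\ \deg a_i\le D-d_i\Big\}.\tag{2}$$
Let $\lambda=\sum a_i\lambda_i$ be as in (2).

*Part 1.* By Proposition 3(b) and (c), $\lambda_i(0)$ is a unit precisely for $i=r+1$. Reducing modulo $p$ gives
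$$\lambda(0)\text{ is a unit}\iff a_{r+1}(0)\ne0.\tag{3}$$
This can happen if and only if $D\ge d_{r+1}$. For $D=d_{r+1}$ it selects exactly $F_{r+1}$.

*Part 2.* The shifts have distinct heights, so the heights of the $2r$ rows are pairwise incongruent modulo $2r$. Hence exactly one row $v_{j^*}$ has height divisible by $2r$. For any row $v_i$, this divisibility says that it has leading position $2$ and order $r$, or equivalently that $[x^{d_i}]\lambda_i$ is a unit. Now
$$[x^D]\lambda=\sum_i\big([x^{D-d_i}]a_i\big)\big([x^{d_i}]\lambda_i\big),$$
and this is a unit if and only if $[x^{D-d_{j^*}}]a_{j^*}\ne0$. That can happen if and only if $D\ge d_{j^*}$. For $D=d_{j^*}$ it selects exactly $F_{j^*}$.

*Part 3* is (3).

*The parametrizations are one-to-one.* Both complexities are at most $N$, since there are no equations when $D=N$. For $D\le N$, a vector of degree at most $D$ in $M_N$ is determined by its second component, because $\gamma\equiv-\lambda S \bmod x^{N+1}$. By Lemma 1, that vector determines the $a_i$. ∎

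## 5. Two remarks

**Ties.** Lemma 4.9(ii) of [KP1] asserts that rows with the same leading position keep distinct orders, and describes this as easily seen from the update matrix. There is something to check. If a pivot shared its leading monomial with a row of smaller order in its class, the update would produce two rows with the same leading position and the same order. The proof of Proposition 3 excludes this, since the minimal leading monomial in a class is always attained just once.

**An example.** For the sequence $6,3,1,5,6$ over $\mathbb Z_9$, the rows computed in [KP1, Example 4.13] have the following heights. The pivots of the next step are in bold.

| after step | $v_1$ | $v_2$ | $v_3$ | $v_4$ |
|---|---|---|---|---|
| 0 | **6** | 5 | **4** | 3 |
| 1 | **10** | 8 | **5** | 3 |
| 2 | 14 | 9 | **8** | **3** |
| 3 | 12 | **7** | 14 | **9** |
| 4 | 13 | **11** | 14 | **12** |
| 5 | 16 | 15 | 14 | 13 |

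Each step adds $2r=4$ to the two pivot heights and permutes the list. At the end all rows have degree $3$, and $j^*=1$ because $4$ divides $16$. Both complexities equal $3$. There are $2\cdot3^3=54$ shortest feedback polynomials, which are the six unit multiples of each of the nine normalized ones found in [KP1].

## References

[BF] E. Byrne and P. Fitzpatrick, Hamming metric decoding of alternant codes over Galois rings, *IEEE Trans. Inform. Theory* 48 (2002).

[F] P. Fitzpatrick, On the key equation, *IEEE Trans. Inform. Theory* 41 (1995).

[G] E. V. Gorbatov, Standard basis of a polynomial ideal over commutative Artinian chain ring, *Discrete Math. Appl.* 14 (2004).

[HLP] T. Høholdt, J. H. van Lint and R. Pellikaan, Algebraic geometry codes, in *Handbook of Coding Theory*, Elsevier, 1998.

[KP1] M. Kuijper and R. Pinto, An iterative algorithm for parametrization of shortest length shift registers over finite rings, arXiv:1201.5921 (2012).

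[KP2] M. Kuijper and R. Pinto, An iterative algorithm for parametrization of shortest length linear shift registers over finite chain rings, *Des. Codes Cryptogr.* (2017), doi:10.1007/s10623-016-0226-3.

[KPP] M. Kuijper, R. Pinto and J. W. Polderman, The predictable degree property and row reducedness for systems over a finite ring, *Linear Algebra Appl.* 425 (2007).

[KS] M. Kuijper and K. Schindelar, Minimal Gröbner bases and the predictable leading monomial property, *Linear Algebra Appl.* 434 (2011); arXiv:0906.4602.

[M] J. L. Massey, Shift-register synthesis and BCH decoding, *IEEE Trans. Inform. Theory* 15 (1969).

[N] G. H. Norton, On minimal realization over a finite chain ring, *Des. Codes Cryptogr.* 16 (1999).

[PRWZ] S. Puchinger, J. Renner, A. Wachter-Zeh and J. Zumbrägel, Efficient decoding of Gabidulin codes over Galois rings, arXiv:2102.02157 (2021).

[RS] J. A. Reeds and N. J. A. Sloane, Shift-register synthesis (modulo $m$), *SIAM J. Comput.* 14 (1985).

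[VSR] V. V. Vazirani, H. Saran and B. S. Rajan, An efficient algorithm for constructing minimal trellises for codes over finite abelian groups, *IEEE Trans. Inform. Theory* 42 (1996).
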